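# Extending Edge Colorings: The Optimal Recoloring Radius

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how far the repair of a partial edge coloring has to reach. Chang, He, Li, Pettie, and Uitto (SODA 2018) showed that, with $\Delta+c$ colors, coloring one more edge can force changes at distance $\Omega(\frac{\Delta}{c}\log n)$ from it. Christiansen (STOC 2023) gave an upper bound of $O(\Delta^7\log n)$, which left the dependence on the maximum degree $\Delta$ open.

We prove a matching upper bound for all simple graphs when $c\ge4$, and for bipartite graphs when $c\ge1$. In both cases, any partial coloring can be completed by recoloring only edges within distance $O(\frac{\Delta}{c}\log n)$ of the uncolored edges, however many of these there are. In particular, the optimal radius is $\Theta(\Delta\log n)$ for $\Delta+4$ colors and $\Theta(\varepsilon^{-1}\log n)$ for $(1+\varepsilon)\Delta$ colors, where $4/\Delta\le\varepsilon\le1/3$ and $n\ge\Delta^3$. Non-bipartite graphs with $c\le3$ remain open.

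Our proof does not use Vizing chains. We push one color class away from the uncolored edges as far as possible, and show that it can only get stuck if it grows exponentially with the distance.

## 1 Introduction

Vizing's theorem [Viz64] states that the edges of a simple graph of maximum degree $\Delta$ can be colored with $\Delta+1$ colors. Its proof colors one edge at a time, and each step may change colors arbitrarily far away. Whether these changes can be kept local is a basic question behind distributed, dynamic, and measurable edge coloring [DHZ19, SV19, GP20, Ber22, Chr23]. We determine the optimal radius of such changes for all but the three smallest palettes. We begin with the definitions.

**Edge Colorings.** Let $G=(V,E)$ have $n$ vertices and maximum degree at most $\Delta\ge2$, and let $1\le c\le\Delta$ be an integer. A *partial $(\Delta+c)$-coloring* $\varphi$ assigns colors from a palette of size $\Delta+c$ to some of the edges, such that edges with a common endpoint get different colors. It is a *coloring* if every edge is colored.

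Let $X$ be the set of endpoints of the uncolored edges. A *completion of radius $R$* is a $(\Delta+c)$-coloring that agrees with $\varphi$ on every edge with an endpoint at distance more than $R$ from $X$. For a single uncolored edge, this is essentially the mending radius of Balliu et al. [BHM+22].

**The Recoloring Radius.** Chang, He, Li, Pettie, and Uitto [CHL+18] proved that radius $\Omega(\frac{\Delta}{c}\log n)$ can be necessary when $c\le\Delta/3$ and $n$ is large compared to $\Delta$. This separates edge coloring from Brooks' theorem, where radius $O(\log_\Delta n)$ suffices [PS95].

Earlier upper bounds control the number of recolored edges along a connected chain, and hence also the radius. Building on Grebík and Pikhurko [GP20], Bernshteyn [Ber22] obtained $O(\Delta^6\log^2n)$ with $\Delta+1$ colors. Christiansen [Chr23] obtained $O(\Delta^7\log n)$, which is tight up to factors of $\Delta$. Bhattacharya, Costa, Solomon, and Zhang [BCSZ25] color one more edge in time $\tilde O(\Delta^2+\sqrt{\Delta n})$. With $(1+\varepsilon)\Delta$ colors, there are bounds polynomial in $\varepsilon^{-1}$ and $\log n$ [DHZ19, Chr23, BD24]. Sadeh and Kaplan [SK26] give tight bounds on the number of recolored edges for much larger palettes, with $c$ above roughly $0.62\Delta$.

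**General Graphs.** Our main result is the following.

**Theorem 1.1.** *Let $G$ be simple and let $c\ge4$. Every partial $(\Delta+c)$-coloring of $G$ has a completion of radius $O\big(\frac{\Delta}{c}\log(2+\frac{cn}{\Delta})\big)$.*

To our knowledge, no bound of the form $\Delta\cdot\operatorname{polylog}n$ was previously known for any constant $c$. The theorem colors all uncolored edges at once. To color just one of them, delete the others first. This gives an augmenting subgraph of diameter $O(\frac{\Delta}{c}\log n)$, and diameter is the quantity bounded from below in [CHL+18].

**Bipartite Graphs.** Without odd cycles, one extra color is enough.

**Theorem 1.2.** *Let $G$ be a bipartite graph or multigraph and let $c\ge1$. Every partial $(\Delta+c)$-coloring of $G$ has a completion of radius $O\big(\frac{\Delta}{c}\log(2+\frac{cn}{\Delta})\big)$.*

**Tightness.** Both theorems are optimal up to a constant factor when $c\le\Delta/3$ and $n\ge\Delta^3$. The lower bound is due to [CHL+18]. We include a proof of the following form of it, since we need the example to be simple and bipartite.

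**Proposition 1.3** (after [CHL+18])**.** *Let $1\le c\le\Delta/3$ and $n\ge\Delta^3$. There is a simple bipartite graph with at most $n$ vertices and maximum degree at most $\Delta$, and a partial $(\Delta+c)$-coloring with one uncolored edge, that has no completion of radius less than $\lfloor\frac{\Delta}{18c}\ln n\rfloor-1$.*

**Other Applications.** Since the uncolored set is arbitrary, any two colorings can be glued together across a gap.

**Corollary 1.4.** *In the setting of Theorem 1.1 or 1.2, let $R\ge1$ be the radius given there. Let $\varphi_1,\varphi_2$ be $(\Delta+c)$-colorings of $G$, and let $A_1,A_2\subseteq V$ be at distance at least $2R+3$. Then some $(\Delta+c)$-coloring agrees with $\varphi_i$ on all edges incident to $A_i$, for both $i=1,2$.*

**Scope.** We do not settle non-bipartite graphs with $c\in\{1,2,3\}$, and this includes Vizing's own palette. Our results bound the radius of the changes, not their number. They are existence statements, and we make no claim about running time.

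### 1.1 Technical Overview

The multi-step Vizing chains of [GP20, Ber22, Chr23] move a single uncolored edge through the graph. Their length is governed by the number of two-colored paths through a vertex, which can be of order $\Delta^2$. We work with many uncolored edges at once and use only $O(\Delta)$ pairs of colors.

#### 1.1.1 Pushing a Color Class Away

We set one color aside and regard its edges as uncolored. From then on, we may leave any matching uncolored, because it can receive the spare color at the end. In particular, we can cut a long two-colored path at any edge whose endpoints touch no uncolored edge. Cutting paths with a spare color is an idea of Su and Vu [SV19].

We then choose a partial coloring whose uncolored edges are lexicographically as far from $X$ as possible. Our key statement, Lemma 3.1, concerns a ball around $X$ that contains a matching of $\nu$ uncolored edges. It says that $\Omega(\nu c/\Delta)$ further uncolored edges lie within constant distance outside the ball. So if an edge at $X$ is still uncolored, the number of uncolored edges doubles every $O(\Delta/c)$ steps, which cannot continue for long.

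#### 1.1.2 Fixing Two Colors

For a fixed color $\alpha$, a vertex lies on only $O(\Delta)$ two-colored paths that use $\alpha$. Thus a few obstacles stop only a few such paths. We use this to *prepare* many uncolored edges, so that each misses $\alpha$ at one end and a second fixed color $\beta$ at the other. Converting uncolored edges to a common type in this way is a central step in the near-linear time algorithm of Assadi et al. [ABB+25]. In a bipartite graph, flipping one $(\alpha,\beta)$-path now colors a prepared edge.

#### 1.1.3 Odd Cycles

In a general graph, that path may join the two ends of the prepared edge $xy$. We instead free a third color $\gamma$ at both ends, by recoloring the $\gamma$-edge at $x$ with $\alpha$ and the $\gamma$-edge at $y$ with $\beta$. This needs one flip at a neighbor of $x$ and one at a neighbor of $y$.

Each neighbor offers $c-1$ paths, and fewer than $2\Delta$ of all these paths lead back to $x$ or $y$. For $c\ge4$, failure for every $\gamma$ therefore implies that $\Omega(c\Delta)$ paths run into obstacles. We prepare edges with nearly disjoint neighborhoods, so that these paths add up over the prepared edges. This count is where $c\ge4$ is needed.

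#### Related Work

Recent papers give faster distributed [BNN26, BBN26] and parallel [FM26] algorithms for $(\Delta+1)$-edge coloring. They concern the cost of computing a coloring, while we consider the extension of an arbitrary given one.

### 1.2 Organization

Section 2 introduces truncated flips. Section 3 states the key lemma and derives our main results from it. The key lemma is proved in the last two sections: Section 4 prepares uncolored edges, and Section 5 colors one of them.

## 2 Truncated Flips

**Preliminaries.** Fix $G$, $\varphi$, and $X$. The *level* of a vertex is its distance from $X$, and $B_r$ is the set of vertices of level at most $r$. An edge is *inside* $B_r$ if both its endpoints are in $B_r$.

We call one color $0$ and let $K$ be the set of the other colors. Write
$$k:=|K|=\Delta+c-1,\qquad\text{so that}\qquad \max\{c,\Delta\}\le k\le2\Delta .$$
In a partial $K$-coloring, $m(v)\subseteq K$ denotes the set of colors missing at $v$. A vertex is *exposed* if it is incident to an uncolored edge. Every vertex misses at least $c-1$ colors, and every exposed vertex misses at least $c$.

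**Paths and Barriers.** A *pair* $(v,a)$ consists of a vertex $v$ and a color $a\in m(v)$. For $\alpha\in K$, let $P_\alpha(v,a)$ be the component of $v$ in the subgraph of edges colored $a$ or $\alpha$. This is a path starting at $v$. It is the single vertex $v$ if $\alpha\in m(v)$.

*Barrier $j$* consists of the levels $j$ and $j+1$, and $b_j$ is the number of exposed vertices in it. For $v\in B_j$, the *exit edge* of $P_\alpha(v,a)$ is its first edge that leaves $B_j$, if there is one. The pair $(v,a)$ is *$\alpha$-blocked at barrier $j$* if the exit edge exists and has an exposed endpoint.

If the pair is not blocked, we define its *$\alpha$-flip at barrier $j$* as follows. If there is no exit edge, swap $a$ and $\alpha$ on the whole path. Otherwise, uncolor the exit edge and swap $a$ and $\alpha$ on the part of the path before it.

**Lemma 2.1.** *An $\alpha$-flip of $(v,a)$ at barrier $j$ yields a partial $K$-coloring in which $\alpha$ is missing at $v$. Moreover:*

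1. *It changes only edges inside $B_{j+1}$, and only the color classes of $a$ and $\alpha$.*
2. *It uncolors at most one edge. This edge joins two previously unexposed vertices of barrier $j$.*
3. *The set $m(w)$ can change only if $w$ is an end of the path or an endpoint of the exit edge. It can lose a color only if $w$ is an end of the path.*

*Proof.* Once the exit edge is uncolored, the part of the path before it is a whole component of the two-colored subgraph. Swapping the colors on a component keeps the coloring proper, and does not change the missing colors of its inner vertices. An endpoint of the exit edge that is not an end of the path saw both colors before and sees one afterwards. The other statements are immediate from the definition. ∎

We call two flips *independent* if they use disjoint sets of colors and disjoint barriers. By Lemma 2.1, performing one of them changes neither the path of the other nor whether it is blocked.

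**Lemma 2.2.** *Fix a partial $K$-coloring and a color $\alpha$.*

1. *At most $2k\,b_j$ pairs are $\alpha$-blocked at barrier $j$.*
2. *Let $\alpha\in m(w)$. The number of pairs $(v,a)$ with $v\ne w$ for which $P_\alpha(v,a)$ ends at $w$ is at most the number of colored edges at $w$.*

*Proof.* The path of a blocked pair contains an exposed vertex $w$ of barrier $j$. For each such $w$ and each color $a\neq\alpha$, the $(a,\alpha)$-component of $w$ has at most two ends. This gives the first part.

In the second part, the last edge of the path is incident to $w$ and has color $a$. This edge determines the path, and hence the pair. ∎

## 3 Completing a Coloring

In this section we derive our results from one lemma, which is proved in Sections 4 and 5.

Let $\psi$ be a partial $K$-coloring. An *$r$-improvement* of $\psi$ is a partial $K$-coloring $\psi'$ with the following properties.

- It agrees with $\psi$ on all edges that are not inside $B_{r+9}$.
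- It colors some edge inside $B_r$ that is uncolored in $\psi$.
- The edges colored in $\psi$ but not in $\psi'$ form a matching. Their endpoints are unexposed in $\psi$ and have levels between $r+2$ and $r+9$.

**Lemma 3.1.** *Let $G$ be simple with $c\ge4$, or bipartite with $c\ge1$. Suppose that $\psi$ has no $r$-improvement, and let $b$ be the number of exposed vertices with levels between $r+2$ and $r+9$. Then every matching $F$ of uncolored edges inside $B_r$ satisfies*
$$|F|\le C_0\,\frac{k}{c}\,b,\qquad\text{where } C_0=5\cdot10^5 .$$

We have not optimized the constant.

### 3.1 The Upper Bound

*Proof of Theorems 1.1 and 1.2.* Set
$$A:=\lceil2C_0k/c\rceil,\qquad s:=\lceil\log_2(2+n/A)\rceil,\qquad R:=10A(1+s).$$
Since $A=\Theta(\Delta/c)$, the radius $R$ has the required order.

Let $U_0$ be the set of edges uncolored in $\varphi$. Let $\psi_0$ be obtained from $\varphi$ by uncoloring all edges of color $0$. Call a partial $K$-coloring *admissible* if it agrees with $\psi_0$ on all edges not inside $B_R$, and its uncolored edges outside $U_0$ form a matching. Then $\psi_0$ is admissible.

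Let $u_i$ count the uncolored edges whose lower endpoint has level $i$. Choose an admissible $\psi$ for which $(u_0,\dots,u_R)$ is lexicographically smallest. Let $M$ be the matching formed by its uncolored edges outside $U_0$.

For $r+9\le R$, the coloring $\psi$ has no $r$-improvement. Indeed, an $r$-improvement would be admissible. It would increase none of $u_0,\dots,u_r$ and decrease at least one of them.

Let $\nu_r$ be the maximum size of a matching of uncolored edges inside $B_r$. Fix $r\le R-10$, and let $b$ be as in Lemma 3.1. All edges of $U_0$ are inside $B_0$, so the $b$ exposed vertices are covered by edges of $M$. There are at least $b/2$ such edges. They are inside $B_{r+10}$ and have no endpoint in $B_r$. By Lemma 3.1,
$$\nu_{r+10}\ \ge\ \nu_r+\frac b2\ \ge\ \Big(1+\frac1A\Big)\nu_r. \tag{1}$$

Suppose that some edge of $U_0$ is uncolored in $\psi$, so that $\nu_0\ge1$. The $\nu_r$ are integers, so each application of (1) gains at least one. Hence $\nu_{10A}\ge A$. Every further $A$ applications at least double the value. This gives $\nu_R\ge2^sA>n$, which is impossible.

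So $M$ contains all uncolored edges of $\psi$. Giving them color $0$ produces a coloring of $G$ that agrees with $\varphi$ on all edges not inside $B_R$. ∎

### 3.2 Gluing

*Proof of Corollary 1.4.* Let $W$ be the set of vertices within distance $R+1$ of $A_1$. Color the edges with both endpoints in $W$ by $\varphi_1$, and those with no endpoint in $W$ by $\varphi_2$. Leave the remaining edges uncolored. This partial coloring is proper and agrees with $\varphi_i$ at $A_i$.

Every endpoint of an uncolored edge is at distance $R+1$ or $R+2$ from $A_1$. It is therefore at distance at least $R+1$ from $A_1\cup A_2$. So a completion of radius $R$ changes no edge incident to $A_1\cup A_2$. ∎

### 3.3 The Lower Bound

*Proof of Proposition 1.3.* Let $h:=\lfloor\frac{\Delta}{18c}\ln n\rfloor-1$. We may assume $h\ge1$. Split the palette into sets $S_0,S_1$ whose sizes $s_0,s_1$ differ by at most one, and read their indices modulo $2$. Then
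$$s_i-c\ge\lfloor\Delta/3\rfloor\ge\Delta/5\qquad\text{and}\qquad s_i\le\Delta-1 .$$

Take layers $L_0=\{u\},L_1,\dots,L_h$ with
$$|L_{i+1}|=\max\big\{s_i,\ \lceil|L_i|\,s_i/(s_i-c)\rceil\big\}.$$
Join each vertex of $L_i$ to $s_i$ vertices of $L_{i+1}$, running through $L_{i+1}$ cyclically. This creates no parallel edges. Each vertex of $L_{i+1}$ gets at most $s_i-c$ neighbors in $L_i$, so its degree is at most $s_i-c+s_{i+1}=\Delta$. By König's theorem, we can color the edges between $L_i$ and $L_{i+1}$ with $S_i$.

Build a second such graph with root $v$ and the roles of $S_0,S_1$ exchanged. Add the uncolored edge $uv$. The result is simple and bipartite. Induction gives $|L_i|\le\Delta(1+6c/\Delta)^i$, so there are at most $\Delta^2e^{6c(h+1)/\Delta}\le\Delta^2n^{1/3}\le n$ vertices.

A completion of radius less than $h$ keeps the colors of the edges at the last layer in both graphs. If the edges between $L_i$ and $L_{i+1}$ have colors in $S_i$, then every vertex of $L_i$ sees all of $S_i$ on them. So the edges between $L_{i-1}$ and $L_i$ have colors in $S_{i-1}$. By downward induction, $u$ sees all of $S_0$ and $v$ sees all of $S_1$. No color is left for $uv$. ∎

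## 4 Preparing Uncolored Edges

From now on, $\psi$, $r$, $F$, and $b$ are as in Lemma 3.1. In particular, $\psi$ has no $r$-improvement. We use the four disjoint barriers $r+2$, $r+4$, $r+6$, and $r+8$. Below, $b_j$ always denotes the count in $\psi$, so that
$$b=b_{r+2}+b_{r+4}+b_{r+6}+b_{r+8}.$$

Suppose that we perform any sequence of flips at these barriers, then recolor some colored edges inside $B_{r+1}$, and finally color an edge of $F$. By Lemma 2.1, the result is an $r$-improvement. So no such sequence exists. In particular, after any sequence of flips, the two ends of an edge of $F$ have no missing color in common.

Fix distinct colors $\alpha,\beta\in K$. To *prepare* an edge of $F$, we name its ends $x$ and $y$ and perform two flips:

- an $\alpha$-flip of a pair $(x,a)$ with $a\ne\beta$, at barrier $r+6$, and
- a $\beta$-flip of a pair $(y,a')$ with $a'\ne\alpha$, at barrier $r+8$.

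Either flip may be trivial. Afterwards $\alpha\in m(x)$ and $\beta\in m(y)$. We require that this property is kept for all edges prepared earlier. Note that preparation exposes no new vertex in barriers $r+2$ and $r+4$.

**Lemma 4.1.** *Suppose that $x_1y_1,\dots,x_py_p$ have been prepared. Then all but at most*
$$p+\frac{2kb+10kp}{c}$$
*edges of $F$ are unprepared and can be prepared next.*

*Proof.* Call a pair *$\alpha$-obstructed* if it is $\alpha$-blocked at barrier $r+6$, or if its path $P_\alpha$ is nontrivial and ends at some $x_i$. Define *$\beta$-obstructed* in the same way, with barrier $r+8$ and the vertices $y_i$.

So far, each of these two barriers has gained at most $2p$ exposed vertices. By Lemma 2.2, the numbers of $\alpha$-obstructed and $\beta$-obstructed pairs sum to at most
$$2k(b_{r+6}+2p)+2k(b_{r+8}+2p)+2kp\ \le\ 2kb+10kp. \tag{2}$$

Consider an unprepared edge of $F$, and name its ends as follows. If one end misses $\alpha$, call it $x$. Otherwise, if one end misses $\beta$, call it $y$. Otherwise, name the ends arbitrarily. Let
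$$D:=\begin{cases}\{\alpha\}&\text{if }\alpha\in m(x),\\ m(x)&\text{otherwise,}\end{cases}\qquad D':=\begin{cases}\{\beta\}&\text{if }\beta\in m(y),\\ m(y)&\text{otherwise.}\end{cases}$$
Since $m(x)\cap m(y)=\emptyset$, we have $\beta\notin D$, $\alpha\notin D'$, and $D\cap D'=\emptyset$.

Suppose there are $a\in D$ and $a'\in D'$ such that $(x,a)$ is not $\alpha$-obstructed and $(y,a')$ is not $\beta$-obstructed. The two flips are independent, so we can perform both. The $\alpha$-flip does not involve $\beta$, and by Lemma 2.1 it keeps $\alpha$ missing at every $x_i$. The symmetric statement holds for the $\beta$-flip. Hence the edge can be prepared.

A pair with a trivial path is never obstructed. So if the edge cannot be prepared, then either all pairs at $x$ are $\alpha$-obstructed or all pairs at $y$ are $\beta$-obstructed. These are at least $c$ pairs, because $x$ and $y$ are exposed. As $F$ is a matching, different edges account for different pairs. The lemma follows from (2). ∎

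## 5 Coloring a Prepared Edge

We now show that only few edges can be prepared if there is no $r$-improvement. Together with Lemma 4.1, this bounds $|F|$.

### 5.1 Bipartite Graphs

*Proof of Lemma 3.1 for bipartite $G$.* Choose any distinct $\alpha,\beta\in K$, and prepare edges for as long as possible. Let $x_1y_1,\dots,x_py_p$ be the prepared edges.

The path $P_\alpha(y_i,\beta)$ enters the side of $x_i$ only through edges of color $\alpha$. Since $x_i$ misses $\alpha$, it is not on this path. If $(y_i,\beta)$ were not $\alpha$-blocked at barrier $r+2$, we could flip it and then color $x_iy_i$ with $\alpha$. So all $p$ pairs are blocked.

Each exposed vertex of the barrier lies on at most one $(\alpha,\beta)$-path, which has two ends. Hence $p\le2b$. Using $c\le k$, Lemma 4.1 gives
$$|F|\le2b+\frac{22kb}{c}\le\frac{24kb}{c}. \qquad ∎$$

### 5.2 General Graphs

*Proof of Lemma 3.1 for simple $G$ and $c\ge4$.* Write $t:=c-1\ge3$, so that $k=\Delta+t$. Call a vertex *tight* if it misses exactly $t$ colors. Equivalently, it has $\Delta$ colored edges. A tight vertex is not exposed.

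**Choosing the Two Colors.** For $e\in F$ and $\gamma\in K$, let $\ell_\gamma(e)$ count the choices of an endpoint $v$ of $e$ and a neighbor $z$ of $v$ such that, in $\psi$, the vertex $z$ is tight and misses $\gamma$. Each endpoint has at most $\Delta-1$ tight neighbors, so $\sum_\gamma\ell_\gamma(e)\le2(\Delta-1)t$.

Let $\alpha$ and $\beta$ be the two colors with the smallest values of $\sum_{e\in F}\ell_\gamma(e)$, and set $\ell:=\ell_\alpha+\ell_\beta$. The average of $\ell$ over $F$ is at most
$$\frac{4(\Delta-1)t}{k}\le\frac{tk}{4},$$
because $k^2=((\Delta-1)+c)^2\ge4c(\Delta-1)\ge16(\Delta-1)$. By Markov's inequality, the set
$$F':=\{e\in F:\ \ell(e)\le5tk/16\}$$
has size at least $|F|/5$.

**Choosing the Prepared Edges.** We prepare edges of $F'$ one at a time. After $i$ steps, let $N_i$ be the set of all neighbors of $x_1,y_1,\dots,x_i,y_i$. Call an edge *crowded* if one of its endpoints has more than $k/192$ neighbors in $N_i$. We continue for as long as some edge of $F'$ can be prepared and is not crowded.

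Suppose the process stops after $p$ steps. Since $|N_p|\le2\Delta p$, at most $2\Delta^2p\cdot192/k\le384kp$ vertices have more than $k/192$ neighbors in $N_p$. This also bounds the number of crowded edges in the matching $F'$. By Lemma 4.1,
$$\frac{|F|}{5}\ \le\ p+\frac{2kb+10kp}{c}+384kp\ \le\ \frac{2kb}{c}+388kp. \tag{3}$$
It remains to bound $p$. From here on, missing colors and paths refer to the coloring after the preparation.

**Options.** Fix $i\le p$ and $\gamma\in K\setminus\{\alpha,\beta\}$. If $x_i$ has an edge $x_iz$ of color $\gamma$, choose exactly $t$ colors $a\in m(z)$, avoiding $\beta$ if possible. We call the resulting pairs $(z,a)$ the *$x$-options* of $(i,\gamma)$. Such an option is

- *reserved* if $a=\beta$,
- *returning* if $P_\alpha(z,a)$ ends at $x_i$, and
- *blocked* if it is $\alpha$-blocked at barrier $r+2$.

An option is *bad* if it has one of these properties, and *good* otherwise. We define the *$y$-options* symmetrically, with $y_i$ in place of $x_i$, the colors $\alpha$ and $\beta$ exchanged, and barrier $r+4$.

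**Claim 5.1.** *For every $i$ and $\gamma$, at least $t$ options of $(i,\gamma)$ are bad.*

*Proof.* Suppose that fewer than $t$ are bad. We show how to color $x_iy_i$ with $\gamma$, which gives an $r$-improvement.

First assume that both ends have an edge of color $\gamma$, say $x_iz$ and $y_iz'$. These edges are distinct, since the only edge between $x_i$ and $y_i$ is uncolored. At least $t+1$ of the $2t$ options are good. So both sides have a good option, and one side has at least two. We can therefore pick good options $(z,a)$ and $(z',a')$ with $a\ne a'$.

Neither option is reserved, so $\{\alpha,a\}$ and $\{\beta,a'\}$ are disjoint. Neither set contains $\gamma$, since $\gamma$ is present at both $z$ and $z'$. Perform the $\alpha$-flip of $(z,a)$ at barrier $r+2$ and the $\beta$-flip of $(z',a')$ at barrier $r+4$. These flips are independent and leave all edges of color $\gamma$ unchanged.

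Neither option is returning, so Lemma 2.1 now gives
$$\alpha\in m(x_i)\cap m(z)\qquad\text{and}\qquad\beta\in m(y_i)\cap m(z').$$
Recolor $x_iz$ with $\alpha$ and $y_iz'$ with $\beta$. Then $\gamma$ is missing at both ends of $x_iy_i$, and we use it on this edge.

If only one end has an edge of color $\gamma$, one of its $t$ options is good. We perform the same operation on that side alone. If neither end has such an edge, we color $x_iy_i$ directly. ∎

**Counting Blocked Options.** Since $G$ is simple, different colors $\gamma$ lead to different neighbors of $x_i$. So the $x$-options belonging to $i$ are distinct pairs, and so are the $y$-options. By Claim 5.1, at least $t(k-2)$ options belonging to $i$ are bad. By Lemma 2.2, at most $2(\Delta-1)$ of them are returning.

Call an option $(z,a)$ belonging to $i$ *private* if $z\notin N_{i-1}$. The edge $x_iy_i$ was not crowded when we chose it, so at most $2t\cdot k/192=tk/96$ of its options are not private. Hence the number of private options belonging to $i$ that are reserved or blocked is at least
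$$t(k-2)-2(\Delta-1)-\frac{tk}{96}\ =\ (t-2)k+2-\frac{tk}{96}. \tag{4}$$
The vertex of such an option lies in $N_i\setminus N_{i-1}$. Thus private options belonging to different indices sit at different vertices.

**Claim 5.2.** *In total, at most $p\,(5tk/16+2)$ private options are reserved.*

*Proof.* Let $(z,\beta)$ be a reserved $x$-option belonging to $i$. We could not avoid $\beta$, so $z$ is tight. Preparation never increases the number of colored edges at a vertex, so $z$ was tight throughout.

If $z$ already missed $\beta$ in $\psi$, the option is counted by $\ell_\beta(x_iy_i)$. Otherwise, $\beta$ became missing at $z$ during one of the $p$ $\beta$-flips, because the $\alpha$-flips of the preparation do not involve $\beta$. As $z$ is not exposed, it was neither the start of that path nor an endpoint of its exit edge. By Lemma 2.1, it was the other end of the path. There are at most $p$ such vertices, and each carries at most one private reserved $x$-option.

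The same argument applies to $y$-options, with $\ell_\alpha$ and the $\alpha$-flips. So the total is at most $\sum_i\ell(x_iy_i)+2p$. The claim follows because all prepared edges lie in $F'$. ∎

We sum (4) over $i$ and subtract the bound of Claim 5.2. Since $t\ge3$, we have $t-2\ge t/3$. So the number of blocked private options is at least
$$p\,tk\Big(\frac13-\frac1{96}-\frac5{16}\Big)=\frac{p\,tk}{96}.$$
The blocked private $x$-options are distinct pairs that are $\alpha$-blocked at barrier $r+2$. The blocked private $y$-options are distinct pairs that are $\beta$-blocked at barrier $r+4$. Preparation exposed no new vertices in these barriers. By Lemma 2.2, there are at most $2k(b_{r+2}+b_{r+4})\le2kb$ such options. Therefore
$$p\le\frac{192\,b}{t}\le\frac{256\,b}{c}.$$
Substituting into (3) gives
$$|F|\le5\,(2+388\cdot256)\,\frac{kb}{c}\le C_0\,\frac{kb}{c}.$$
This completes the proof of Lemma 3.1. ∎
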